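\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prp}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newcommand{\Co}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\db}{\overline\partial}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\title{THE OPTIMAL GROWTH BOUND FOR HOLOMORPHIC FUNCTIONS ON ABELIAN COVERINGS OF A COMPACT K\"AHLER MANIFOLD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M_G$ be a covering of a compact complex manifold $M$ induced from a covering $T_G$ of a complex torus. If $M$ is K\"ahler, every free abelian covering is of this kind. We prove that pullback identifies the weighted $L^p$ spaces of holomorphic functions on $T_G$ and $M_G$ whenever the Levi form of the weight is bounded and stays uniformly below a constant $C>0$, and that $C$ cannot be increased. This proves a conjecture of Brudnyi and removes the Lipschitz hypothesis from his theorem. In a natural normalization $C\geq1$ for all projective manifolds, and $C=1$ for all curves of genus at least two.
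\end{abstract}

\section{Introduction.}

{\bf 1.1.} Holomorphic functions of polynomial growth on abelian coverings of compact manifolds are well understood (see [Br1], [KP]). For faster growth, up to $e^{\epsilon r^2}$, the strongest result known to us is due to Brudnyi [Br2], who built on work of L\'arusson [La]. For a projective base he showed that such functions come from a covering of the Albanese torus. He obtained an isomorphism of weighted $L^2$ spaces for Lipschitz weights $\phi$ with sufficiently small Levi form. For certain other weights, including Gaussian ones, he obtained a version in which $\phi$ is replaced by $(1+\epsilon)\phi$. He conjectured that his results hold over every compact K\"ahler manifold [Br2, Remark 1.4].

We prove this conjecture with no Lipschitz condition, with no loss in the weight, and with the optimal upper bound for the Levi form. The proof combines a rescaling argument, Skoda's division theorem and expansions in theta functions.

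Let $M$ be a connected compact complex manifold of dimension $d$, let $T=\Co^n/\Lambda$ be a compact torus, $n\geq1$, and let $A:M\to T$ be a holomorphic map which is surjective on fundamental groups. The pullback $X$ of the covering $\Co^n\to T$ is connected. It carries an action of $\Lambda$ and a proper holomorphic map
$$a=(a_1,\dots,a_n):X\to\Co^n,\qquad a(\lambda x)=a(x)+\lambda .$$
For a quotient $G=\Lambda/H$ put $M_G=X/H$ and $T_G=\Co^n/H$, and let $A_G:M_G\to T_G$ be induced by $a$. If $M$ is K\"ahler and $A$ is its Albanese map, every free abelian covering of $M$ is one of the $M_G$.

We lift a Hermitian metric from $M$ to $M_G$ and use the flat metric on $T_G$. For a real function $\phi\in C^2(T_G)$ and $0<p\leq\infty$, let $\cH^p_\phi(T_G)$ be the space of holomorphic $g$ with $ge^{-\phi/2}\in L^p$. The space $\cH^p_{\tilde\phi}(M_G)$ is defined likewise, with $\tilde\phi=\phi\circ A_G$. We regard the Levi form $\cL(\phi)=(\partial^2\phi/\partial z_j\partial\bar z_k)$ as a Hermitian matrix.

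\begin{Th}\label{te1}
There is $C=C(M,A)\in(0,\infty]$ with the following properties.

(a) Let $G$ be any quotient of $\Lambda$, let $0<p\leq\infty$, and assume that
\begin{equation}\label{levi}
-K\leq\cL(\phi)\leq s
\end{equation}
for some $K<\infty$ and $s<C$. Then $A_G^*:\cH^p_\phi(T_G)\to\cH^p_{\tilde\phi}(M_G)$ is an isomorphism.

(b) Let $G=\Lambda$ and $\phi=t|z|^2$. If $t>C$, then $A_G^*$ is not bijective for any $p\in[1,\infty]$. If $t=C<\infty$, it is not bijective for $p=\infty$.
\end{Th}

The value of $C$ refers to the chosen linear coordinates on $\Co^n$. When these come from a polarization, $C$ is determined by finite-dimensional data. Put $\eta=\frac{i}{2\pi}\sum dz_j\wedge d\bar z_j$. If $t>0$ and the class of $t\eta$ is integral, let $\Pic^t(T)$ be the torus of line bundles with this Chern class. For $L\in\Pic^t(T)$ consider the pullback map
$$\rho_L:H^0(T,L)\to H^0(M,A^*L).$$

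\begin{Th}\label{te2}
(a) If $t<C$, then $\rho_L$ is bijective for every $L\in\Pic^t(T)$.

(b) If $\rho_L$ is bijective for one $L\in\Pic^t(T)$, and injective outside an analytic subset of $\Pic^t(T)$ of codimension at least $2$, then $t\leq C$.

(c) Let $\eta$ be integral. Then $C$ is the supremum of the numbers $t=k/m^2$, with $k,m$ positive integers, such that pullback by $X/m\Lambda\to\Co^n/m\Lambda$ is bijective on the sections of every $L\in\Pic^t(\Co^n/m\Lambda)$.
\end{Th}

\begin{Th}\label{te3}
Let $M$ be embedded in a projective space. Choose the coordinates on $\Co^n$ so that the forms $\omega_j=A^*dz_j$ satisfy
\begin{equation}\label{norm}
\frac{i}{2\pi}\int_M\omega_j\wedge\bar\omega_k\wedge c_1(\mathcal O(1))^{d-1}=\delta_{jk}.
\end{equation}
Then $C\geq1$. If $M$ is a curve of genus at least $2$ and $A$ is its Abel--Jacobi map, then $C=1$.
\end{Th}

The Segre product of a curve with $\mathbb P^{d-1}$ shows that the bound $C\geq1$ is attained in every dimension. The coverings in Theorem \ref{te2}(c) are those used to define the rank functions of Barja, Pardini and Stoppino [BPS] and of Jiang and Pareschi [JP]. In [JP, Section 7] the number $1$ occurs as the highest critical point of the rank function of an Abel--Jacobi curve. Those papers concern dimensions of cohomology groups on compact varieties.

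\medskip\noindent{\bf Examples.}
1. Let $r$ be the distance from a fixed point of $M_G$. Its lift to $X$ satisfies $r\leq c_0|a|+c$, with $c_0$ independent of $G$. If $f$ is holomorphic on $M_G$, $|f|\leq ce^{\epsilon r^2}$ and $2\epsilon c_0^2<C$, then Theorem \ref{te1} gives $f=a^*g$ on $X$. By uniqueness $g$ is $H$-periodic, so $f$ comes from $T_G$.

2. For a curve of genus $n\geq2$, normalized by (\ref{norm}), we get the exact constant in the Cartwright type theorem of [Br2]. If $0<\sigma<1/2$, every holomorphic function on $X$ bounded by $ce^{\sigma|a|^2}$ has a unique entire extension bounded by $c'e^{\sigma|z|^2}$. For $\sigma=1/2$ uniqueness fails, because a theta function $\theta\not\equiv0$ of this growth vanishes on $a(X)$.

3. The lower bound in (\ref{levi}) cannot be omitted. In Example 2 take $\phi=-|\theta|^2$. Then $\cL(\phi)\leq0$ and $\cH^\infty_\phi(\Co^n)=0$, whereas $\tilde\phi=0$ and $1\in\cH^\infty_{\tilde\phi}(X)$.

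4. Let $L_0\in\Pic^1(T)$, and let $M$ be the double cover of $T$ branched along a smooth divisor in $|L_0^2|$, with $A_*\mathcal O_M=\mathcal O_T\oplus L_0^{-1}$. Every $\rho_L$ is injective, with cokernel $H^0(T,L\otimes L_0^{-1})$. Hence $C=1$ by Theorem \ref{te2}. Here it is surjectivity that fails at $t=C$.

\medskip\noindent{\bf 1.2.} We also extend the Liouville type theorems [Br2, Theorems 1.3 and 3.2] and find their best constant. Let $H^\perp$ be the set of complex linear forms $\ell$ on $\Co^n$ with $\ell(H)\subset2\pi i\Z$. For such $\ell$ the function $e^\ell$ is defined on $T_G$. With the convention $\inf\emptyset=\infty$, put
$$\sigma_G=\inf_{0\neq\ell\in H^\perp}\ \limsup_{r(x)\to\infty}\frac{\operatorname{Re}\ell(A_G(x))}{r(x)}.$$

\begin{Th}\label{te4}
Assume that $H$ spans $\Co^n$ over $\Co$. Then $\sigma_G>0$, and a holomorphic function on $M_G$ with $|f|\leq ce^{\sigma r}$, $0<\sigma<\sigma_G$, is constant.
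\end{Th}

The functions $e^\ell\circ A_G$ show that $\sigma_G$ cannot be increased. It necessarily depends on $G$: for a flat elliptic curve and $H=\Z\lambda$ it equals $2\pi/|\lambda|$.

\begin{R}
If $\eta$ is not proportional to an integral class, we have no formula for $C$ beyond its characterization in Theorem \ref{te1}. For nonprojective $M$ our proof that $C>0$ uses compactness and gives no numerical bound.
\end{R}

\section{Preliminaries.}

{\bf 2.1. Gaussian weights and local estimates.} For the weight $t|z|^2$, $t>0$, we denote the above spaces on $\Co^n$ and $X$ by $F^p_t(\Co^n)$ and $F^p_t(X)$. The norm of $F_t^\infty$ is written $\|\cdot\|_t$, and $F_{<t}=\bigcup_{s<t}F_s^\infty$. Fix a basis $e_1,\dots,e_{2n}$ of $\Lambda$, the half-open parallelepiped $Q$ which it spans, and a relatively compact measurable fundamental domain $D\subset X$.

Let $\langle z,w\rangle=\sum z_j\bar w_j$. For fixed $t$, the operators
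$$U_\lambda f(x)=f(\lambda x)\,e^{-t\langle a(x),\lambda\rangle-t|\lambda|^2/2}\qquad(\lambda\in\Lambda)$$
translate the function $|f|e^{-t|a|^2/2}$ by $\lambda$. They are isometries of $F_t^p(X)$ and preserve $F_{<t}(X)$. The same formula defines $U_\lambda$ on $\Co^n$ for all $\lambda\in\Co^n$, and $U_\lambda a^*=a^*U_\lambda$ for $\lambda\in\Lambda$.

The Bergman projection
$$P_tu(z)=(t/\pi)^n\int e^{t\langle z,w\rangle-t|w|^2}u(w)\,dV(w)$$
fixes every entire $g$ for which $v=|g|e^{-t|z|^2/2}$ has polynomial growth. Thus, for such $g$ and bounded $m$,
\begin{equation}\label{comm}
|P_t(mg)-mg|(z)\,e^{-t|z|^2/2}\leq\Big(\frac t\pi\Big)^n\int|m(w)-m(z)|\,e^{-t|z-w|^2/2}v(w)\,dV(w).
\end{equation}

\begin{Lm}\label{mean}
Let $\cL(\phi)\leq s$ and $0<p<\infty$, and fix a small $\rho>0$. For $f$ holomorphic on $M_G$,
$$|f(x)|^pe^{-p\tilde\phi(x)/2}\leq c\int_{B(x,\rho)}|f|^pe^{-p\tilde\phi/2}dV,$$
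where $c$ does not depend on $f$ or $x$, and depends on $\phi$ only through $s$. The same holds on $T_G$. In particular $\cH^p\subset\cH^\infty$ continuously, and $A_G^*$ is bounded on $\cH^p_\phi(T_G)$.
\end{Lm}
\pf On $X$ the function $|f|^p\exp\frac p2(s|a-a(x)|^2-\tilde\phi)$ is plurisubharmonic. Apply the mean value inequality in charts lifted from a finite atlas of $M$. The case of $T_G$ is the same. To bound $A_G^*$, use the inequality on $T_G$ at $A_G(x)$ and integrate in $x$. The preimage under $A_G$ of a small ball projects injectively to $M$, so its volume is at most $\vol M$.\qed

\noindent{\bf 2.2. Peak functions and division.} We use three theorems, in which $\varphi$ is plurisubharmonic on $\Co^n$ and $w\in\Co^n$.

(i) [OT] If $\varphi(w)$ is finite, there is a holomorphic $v$ on $B(w,1)$ with $v(w)=e^{\varphi(w)/2}$ and $\int_{B(w,1)}|v|^2e^{-\varphi}\leq c(n)$.

(ii) [H, Theorem 4.4.2] If $\beta$ is a $\db$-closed $(0,1)$-form with $\int|\beta|^2e^{-\varphi}<\infty$, then $\beta=\db h$ with $\int|h|^2e^{-\varphi}(1+|z-w|^2)^{-2}\leq\int|\beta|^2e^{-\varphi}$.

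(iii) [Sk] If $n\geq2$, $\alpha>n-1$, $u$ is entire and $\int|u|^2|z-w|^{-2\alpha-2}e^{-\varphi}<\infty$, then $u=\sum(z_j-w_j)u_j$ with $u_j$ entire and $\int|u_j|^2|z-w|^{-2\alpha}e^{-\varphi}<\infty$.

Let $\cP_\psi$ be the space of entire $u$ for which $|u|e^{-\psi/2}$ has polynomial growth.

\begin{Lm}\label{peak}
Let $\psi\in C^2(\Co^n)$, $0\leq\cL(\psi)\leq K$, and $w\in\Co^n$.

(1) There is an entire $u$ with $u(w)=e^{\psi(w)/2}$ and
$$|u(z)|\leq c(n,K)(1+|z-w|)^{n+2}e^{\psi(z)/2}.$$

(2) If $u\in\cP_\psi$ and $u(w)=0$, then $u=\sum(z_j-w_j)u_j$ with $u_j\in\cP_\psi$.
\end{Lm}
\pf (1) Take $v$ from (i) for $\varphi=\psi$, and a cutoff $\zeta$ supported in $B(w,1)$ and equal to $1$ on $B(w,1/2)$. Solve $\db h=v\db\zeta$ by (ii) with $\varphi=\psi+2n\log|z-w|$. Then $h(w)=0$, and $u=\zeta v-h$ satisfies $\int|u|^2e^{-\psi}(1+|z-w|)^{-2n-4}\leq c(n)$. Lemma \ref{mean} gives the pointwise bound.

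(2) The case $n=1$ is clear. Otherwise apply (iii) with $\alpha=n-\frac12$ and $\varphi=\psi+N\log(1+|z|^2)$, $N$ large. The integral converges near $w$ because $u(w)=0$. Now use Lemma \ref{mean}.\qed

\noindent{\bf 2.3. Rescaling.} By Gauduchon's theorem [Ga], $M$ has a Hermitian metric $\omega$ with $\partial\db\omega^{d-1}=0$. Our function spaces do not depend on the metric, and we use this one here and in Proposition \ref{small}. Put $\nabla f=df-tf\sum\bar a_j\,da_j$.

\begin{Lm}\label{energy}
For $f\in F_t^2(X)$ we have $\int_X|\nabla f|^2e^{-t|a|^2}\leq ct\int_X|f|^2e^{-t|a|^2}$, where $c$ does not depend on $t$ or $f$.
\end{Lm}
\pf We have
$$i\partial\db\big(|f|^2e^{-t|a|^2}\big)=e^{-t|a|^2}\Big(i\nabla f\wedge\overline{\nabla f}-t|f|^2\,i\sum da_j\wedge d\bar a_j\Big).$$
Multiply by $\zeta(a/R)\omega^{d-1}$, where $0\leq\zeta\leq1$ is a cutoff equal to $1$ near $0$, and integrate by parts. The forms $da_j$ are bounded and $\partial\db(\zeta(a/R)\omega^{d-1})=O(1/R)$. Let $R\to\infty$ and use Fatou's lemma.\qed

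The next lemma is a compactness statement of the kind used in periodic homogenization (cf.\ [AL]).

\begin{Lm}\label{limit}
Let $\epsilon_k\downarrow0$, $w_k\in\Co^n$ and $b_k=\epsilon_k(a-w_k)$. Let $h_k$ be holomorphic on $X$ and assume that, for every $R$,
\begin{equation}\label{h1}
\sup_k\ \epsilon_k^{2n}\int_{|b_k|\leq R}\big(|h_k|^2+\epsilon_k^{-2}|dh_k|^2\big)dV<\infty .
\end{equation}
Put $\gamma=\vol M/\vol Q$. There is an entire function $F$ such that, along a subsequence and for all continuous compactly supported $\zeta$,
$$\epsilon_k^{2n}\int_Xh_k\,\zeta(b_k)\,dV\to\gamma\int_{\Co^n}F\zeta,\qquad
\epsilon_k^{2n}\int_X|h_k|^2\zeta(b_k)\,dV\to\gamma\int_{\Co^n}|F|^2\zeta .$$
\end{Lm}
\pf Let $m_\lambda$ be the mean of $h_k$ over $\lambda D$. Define $F_k$ on $\Co^n$ to be $m_\lambda$ on $\epsilon_k(\lambda-w_k+Q)$. Since $X$ is connected, some connected relatively compact domain $D'$ with smooth boundary contains $D$ and all $e_iD$. The Poincar\'e inequality gives
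\begin{equation}\label{poin}
\int_{\lambda D}|h_k-m_\lambda|^2+\sum_i|m_{\lambda+e_i}-m_\lambda|^2\leq c\int_{\lambda D'}|dh_k|^2 .
\end{equation}
By (\ref{h1}), on each ball $B$ the $F_k$ are bounded in $L^2(B)$, and
$$\|F_k(\cdot+\tau\epsilon_ke_i)-F_k\|_{L^2(B)}\leq c(B)\epsilon_k\qquad(|\tau|\leq1).$$
Adding such steps, we get $\|F_k(\cdot+y)-F_k\|_{L^2(B)}\leq c'(B)(|y|+\epsilon_k)$ for $|y|\leq1$. By the Kolmogorov--Riesz theorem a subsequence converges in $L^2_{\rm loc}$ to some $F$.

Let $\mu$ be a smooth form of top degree on $M$, lifted to $X$. On each $\lambda D$ replace $h_k$ by $m_\lambda$ and $\zeta(b_k)$ by $\zeta(\epsilon_k(\lambda-w_k))$. By (\ref{h1}), (\ref{poin}) and the uniform continuity of $\zeta$, the error tends to zero, and we obtain
\begin{equation}\label{weak}
\epsilon_k^{2n}\int_Xh_k\,\zeta(b_k)\,\mu\ \longrightarrow\ \frac{\int_M\mu}{\vol Q}\int_{\Co^n}F\zeta .
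\end{equation}
The same argument applies to $|h_k|^2$. It remains to show that $F$ is holomorphic.

The forms $d\bar a_l$ are linearly independent in $H^{0,1}(M)$. Indeed, if $\sum c_l\,d\bar a_l=\db u$ on $M$, then $u$ is pluriharmonic, hence constant. So $\sum\bar c_la_l$ is constant, the linear form $\sum\bar c_lz_l$ vanishes on $\Lambda$, and all $c_l$ are zero. By Serre duality there are $\db$-closed $(d,d-1)$-forms $\beta_j$ on $M$ with $\int_Md\bar a_l\wedge\beta_j=\delta_{jl}$. For smooth $\zeta$, Stokes' theorem applied to $h_k\zeta(b_k)\beta_j$ gives
$$\sum_l\int_Xh_k\,\frac{\partial\zeta}{\partial\bar z_l}(b_k)\,d\bar a_l\wedge\beta_j=0 .$$
By (\ref{weak}), $\int F\,\partial\zeta/\partial\bar z_j=0$ for every $j$.\qed

\noindent{\bf 2.4. Theta functions.} Assume that $t\eta$ is integral. We recall the Appell--Humbert description of $\Pic^t(T)$ (see [BL, Chapters 2, 3]). There are constants $\kappa_\lambda$ of modulus one such that $W_\lambda=\kappa_\lambda U_\lambda$ is an action of $\Lambda$. Let $\mathcal T=\operatorname{Hom}(\Lambda,\Co^*)$, and let $S\subset\mathcal T$ be the group of unitary characters, with Haar probability measure $d\chi$. Each $\chi\in\mathcal T$ defines $L_\chi\in\Pic^t(T)$. The sections of $L_\chi$ and of $A^*L_\chi$ are the holomorphic solutions of
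$$W_\lambda\theta=\chi(\lambda)\theta\qquad(\lambda\in\Lambda)$$
on $\Co^n$ and on $X$, respectively. The map $\chi\mapsto L_\chi$ is a holomorphic submersion and maps $S$ homeomorphically onto $\Pic^t(T)$.

The substitution $\theta\mapsto e^{\alpha\cdot z}\theta(z+\beta)$ multiplies $\chi(\lambda)$ by $e^{\alpha\cdot\lambda+t\langle\beta,\lambda\rangle}$, and $(\alpha,\beta)\in\Co^{2n}$ are local coordinates on $\mathcal T$. Hence $H^0(T,L_\chi)$ has, locally in $\chi$, a basis depending holomorphically on $\chi$.

For $f$ in $F_t^1(X)$ or $F_t^1(\Co^n)$ we use the Floquet (or Zak) transform and its inverse:
\begin{equation}\label{zak}
f_\chi=\sum_{\lambda\in\Lambda}\chi(\lambda)^{-1}W_\lambda f,\qquad f=\int_Sf_\chi\,d\chi .
\end{equation}
By Lemma \ref{mean} the series converges uniformly for $\chi\in S$ and on compact sets, and $W_\lambda f_\chi=\chi(\lambda)f_\chi$. If $f\in F_{<t}$, its terms have Gaussian decay in $\lambda$. In that case $f_\chi$ is defined and holomorphic for all $\chi\in\mathcal T$.

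The following is the argument of [BGZ] for the von Neumann lattice.

\begin{Lm}\label{lattice}
Let $\eta$ be a principal polarization. If $g\in F_{<1}(\Co^n)$ vanishes on a coset $z_0+\Lambda$, then $g=0$.
\end{Lm}
\pf We have $g_\chi(z_0)=0$ for all $\chi\in S$. The space $H^0(T,L_\chi)$ is spanned by one section, whose divisor runs through the translates of a theta divisor. For a dense set of $\chi$ this section does not vanish at $z_0$, and then $g_\chi=0$. By continuity and (\ref{zak}), $g=0$.\qed

\section{Proofs.}

{\bf 3.1. Proof of Theorem \ref{te1}.} We first treat small Gaussian weights. We then show that one Gaussian weight controls all weights with smaller Levi form.

\begin{Prp}\label{small}
For all sufficiently small $t>0$ the map $a^*:F_t^2(\Co^n)\to F_t^2(X)$ is bijective.
\end{Prp}
\pf Let $g\in F_t^2(\Co^n)$ and $v=|g|e^{-t|z|^2/2}$. If $|z-z'|\leq t^{-1/2}$, then
$$|v(z)-v(z')|^2\leq c\,t^{n+1}|z-z'|^2\int_{B(z,2/\sqrt t)}v^2 .$$
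For $t=1$ and $z=0$ this follows from Cauchy's estimates. The general case follows by applying $U_z$ and a dilation. Fix $x\in D$, and for each $z$ take $z'\in a(x)+\Lambda$ with $z\in z'+Q$. For small $t$, integration in $z$ gives
$$\int v^2\leq2\vol Q\sum_\lambda v(a(\lambda x))^2+ct\int v^2 .$$
Absorb the last term and integrate over $x\in D$. We see that $a^*$ is injective and has closed range.

Suppose that $a^*$ is not onto for a sequence $t=t_k\downarrow0$. We omit the index $k$. Choose $0\neq f\in F_t^2(X)$ orthogonal to the range, and put
\begin{align*}
I(w)&=\int_X\big(|f|^2+t^{-1}|\nabla f|^2\big)e^{-t|a|^2-t|a-w|^2/2}dV,\\
J(w)&=\int_{t|a-w|^2\leq1}|f|^2e^{-t|a|^2}dV .
\end{align*}
By Fubini's theorem and Lemma \ref{energy}, $\int I<c_1\int J$ with $c_1$ independent of $t$. So $I(w)<c_1J(w)$ for some $w$. Put $b=\sqrt t\,(a-w)$, and let $h$ be a constant multiple of $fe^{-t\langle a,w\rangle}$ with
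\begin{equation}\label{one}
t^n\int_{|b|\leq1}|h|^2e^{-|b|^2}dV=1 .
\end{equation}
The inequality $I(w)<c_1J(w)$ becomes
\begin{equation}\label{two}
t^n\int_X\Big(|h|^2+t^{-1}\Big|dh-h\sum\bar b_j\,db_j\Big|^2\Big)e^{-3|b|^2/2}dV<c_1 .
\end{equation}
Since $|db|\leq c\sqrt t$, Lemma \ref{limit} applies with $\epsilon=\sqrt t$. The limit $F$ is nonzero by (\ref{one}), and $\int|F|^2e^{-3|z|^2/2}<\infty$ by (\ref{two}).

For every polynomial $q$ the function $q(b)e^{t\langle a,w\rangle}$ lies in the range of $a^*$. Hence $\int_Xh\,\overline{q(b)}\,e^{-|b|^2}dV=0$. By (\ref{two}) and the Cauchy--Schwarz inequality,
$$t^n\int_{|b|>R}|h\,q(b)|e^{-|b|^2}dV\leq\Big(c_1t^n\int_{|b|>R}|q(b)|^2e^{-|b|^2/2}dV\Big)^{1/2}.$$
The right side tends to zero as $R\to\infty$, uniformly in $k$. So we may pass to the limit, and $\int F\bar q\,e^{-|z|^2}=0$ for all $q$. Taking monomials for $q$, we find that all Taylor coefficients of $F$ vanish. This is a contradiction.\qed

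Call $t>0$ {\em admissible} if there is a linear map $E:F_{<t}(X)\to F_t^\infty(\Co^n)$ which is bounded on each $F_s^\infty(X)$, $s<t$, commutes with $U_\lambda$ for $\lambda\in\Lambda$, and satisfies
$$a^*Ef=f,\qquad E(a_jf)=z_jEf,\qquad Ea^*g=g$$
for all $f\in F_{<t}(X)$ and $g\in F_{<t}(\Co^n)$.

\begin{Lm}\label{adm}
If $a^*:F_t^p(\Co^n)\to F_t^p(X)$ is bijective for some $p\in[1,\infty]$, then $t$ is admissible.
\end{Lm}
\pf Let $E$ be the restriction of the inverse, which is bounded by the open mapping theorem. Only the identity $E(a_jf)=z_jEf$ needs proof. Let $g$ be the difference of its two sides. Then $a^*g=0$ and $|g|\leq c(1+|z|)e^{t|z|^2/2}$.

Put $m=e^{-\epsilon|z|}$ with $0<\epsilon\leq1$, and $u=m|g|e^{-t|z|^2/2}\in L^p$. We have $|m(z)-m(w)|\leq\epsilon|z-w|e^{|z-w|}m(w)$. So (\ref{comm}) gives
$$|P_t(mg)-mg|\,e^{-t|z|^2/2}\leq\epsilon\,k*u,\qquad k(z)=ce^{-t|z|^2/4}.$$
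The operators $u\mapsto k*u$ and $u\mapsto(k*u)\circ a$ are bounded from $L^p(\Co^n)$ to $L^p(\Co^n)$ and $L^p(X)$, by Schur's test. As $mg$ vanishes on $a(X)$, we obtain, in the norms of $F_t^p$,
$$(1-c\epsilon)\|u\|_{L^p}\leq\|P_t(mg)\|\leq c'\|a^*P_t(mg)\|\leq c''\epsilon\|u\|_{L^p}.$$
The constants do not depend on $\epsilon$. For small $\epsilon$ this forces $u=0$, so $g=0$.\qed

\begin{Prp}\label{transfer}
If $t$ is admissible, the conclusion of Theorem \ref{te1}(a) holds whenever $s<t$.
\end{Prp}
\pf Lift $\phi$ to $\Co^n$. We may assume $s\geq0$. Put $\delta=(t-s)/3$ and
$$\psi=(t-\delta)|z|^2-\phi,\qquad\psi_w=t|z|^2-\phi-3\delta|z-w|^2 .$$
The Levi forms of these functions lie between $0$ and $t+K$. Let $u_w$ be given by Lemma \ref{peak}(1) for the weight $\psi_w$ and the point $w$. Since $\psi_w-\psi$ is bounded above, $u_w\in\cP_\psi$.

Let $f\in\cH^\infty_{\tilde\phi}(X)$. For $u\in\cP_\psi$ we have $f\,a^*u\in F_{<t}(X)$, so we can define $\Phi(u)=E(f\,a^*u)$. This map is linear and commutes with multiplication by $z_j$. By Lemma \ref{peak}(2), $u(w)=0$ implies $\Phi(u)(w)=0$. Therefore there is a function $g$ on $\Co^n$ such that
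$$\Phi(u)=gu\qquad\text{for all }u\in\cP_\psi .$$
Near $w$ we have $g=\Phi(u_w)/u_w$, so $g$ is entire and $a^*g=f$. If $f=a^*g_0$ with $g_0\in\cH_\phi^\infty(\Co^n)$, then $\Phi(u)=g_0u$ and $g=g_0$. In particular $a^*$ is injective on $\cH_\phi^\infty(\Co^n)$.

To estimate $g(w)$, choose $\lambda\in\Lambda$ with $w\in\lambda+Q$ and put $h=f\,a^*u_w$. Then
\begin{align*}
|g(w)|e^{-\phi(w)/2}&=|Eh(w)|e^{-t|w|^2/2}\leq\|EU_\lambda h\|_t\leq c\|U_\lambda h\|_{t-\delta}\\
&=c\sup_X|h|\,e^{-t|a|^2/2+\delta|a-\lambda|^2/2}.
\end{align*}
Inserting the bound for $u_w$, we get, with $c$ independent of $f$ and $w$,
\begin{equation}\label{point}
|g(w)|e^{-\phi(w)/2}\leq c\sup_X|f|\,e^{-\tilde\phi/2}e^{-\delta|a-w|^2/2}.
\end{equation}
This proves the assertion for $G=\Lambda$ and $p=\infty$.

Now let $f\in\cH^p_{\tilde\phi}(M_G)$. By Lemma \ref{mean} its lift lies in $\cH_{\tilde\phi}^\infty(X)$. The corresponding $g$ is $H$-periodic, by uniqueness and the periodicity of $\phi$. For $p<\infty$, (\ref{point}) and Lemma \ref{mean} give
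$$|g(w)|^pe^{-p\phi(w)/2}\leq c\int_X|f|^pe^{-p\tilde\phi/2}e^{-p\delta|a-w|^2/4}dV .$$
Integrate over a fundamental domain of $H$ in $\Co^n$, and split $X$ into fundamental domains of $H$. The result is
$$\int_{T_G}|g|^pe^{-p\phi/2}\leq c\int_{\Co^n}e^{-p\delta|w|^2/4}\cdot\int_{M_G}|f|^pe^{-p\tilde\phi/2}.$$
So $A_G^*$ has a bounded right inverse. It is bounded by Lemma \ref{mean}, and injective because $\cH^p\subset\cH^\infty$.\qed

For the endpoint we use limits of translates. This method goes back to Beurling (see [GHOR] for its use in Fock spaces).

\begin{Lm}\label{open}
If $a^*:F_t^\infty(\Co^n)\to F_t^\infty(X)$ is bijective, the same is true for all $t'>t$ close to $t$.
\end{Lm}
\pf Suppose that $t_k\downarrow t$, $\|g_k\|_{t_k}=1$ and $a^*g_k=0$. After applying some $U_\lambda$ with parameter $t_k$, we may assume that $\sup_Q|g_k|\geq1/2$. By Montel's theorem a subsequence converges to a nonzero $g\in F_t^\infty(\Co^n)$ with $a^*g=0$, which is impossible. This proves injectivity.

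Let $N$ be the norm of the inverse at $t$. Take a smooth compactly supported $m\geq0$ with $\sum_{\lambda\in\Lambda}m(z-\lambda)=1$. For a positive integer $l$ and $\lambda\in l\Lambda$ put $m_\lambda(z)=m((z-\lambda)/l)$. Then
$$\sum m_\lambda=1,\qquad\sum|m_\lambda(z)-m_\lambda(w)|\leq c|z-w|/l .$$
Fix $l$. By Montel's theorem the following holds for $t'>t$ close enough to $t$: for every $f$ with $\|f\|_{t'}\leq1$ there is $g_0$ with $\|g_0\|_{t'}\leq\|g_0\|_t\leq N$ and $|f-a^*g_0|\leq1/4$ on $a^{-1}(\operatorname{supp}m_0)$.

Apply this to $U_\lambda f$, with parameter $t'$, and translate back. We get $g_\lambda$ with $\|g_\lambda\|_{t'}\leq N$ and $|f-a^*g_\lambda|e^{-t'|a|^2/2}\leq1/4$ on $a^{-1}(\operatorname{supp}m_\lambda)$. Put $g=P_{t'}(\sum m_\lambda g_\lambda)$. Then $\|g\|_{t'}\leq2^nN$, and (\ref{comm}) gives
$$\|f-a^*g\|_{t'}\leq1/4+cN/l,$$
with $c$ independent of $l$ and of $t'\geq t$. Choose $l$ at the outset so that the right side is at most $1/2$. Iterating the construction on the remainders, we see that $a^*$ is onto.\qed

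Let $C$ be the supremum of the admissible numbers. It is positive by Proposition \ref{small} and Lemma \ref{adm}. Part (a) follows from Proposition \ref{transfer}, and part (b) from Lemmas \ref{adm} and \ref{open}. This proves Theorem \ref{te1}.\qed

\noindent{\bf 3.2. Proof of Theorem \ref{te2}.} (a) For $\chi\in S$ the sections of $L_\chi$ and $A^*L_\chi$ form the $\chi$-eigenspaces of $W$ in $F_t^\infty(\Co^n)$ and $F_t^\infty(X)$. The isomorphism $a^*$ commutes with $W$, so it identifies these eigenspaces.

(b) We show that $t$ is admissible. Let $Z\subset\mathcal T$ be the preimage of the exceptional set. It is analytic of codimension at least $2$. The number $N=h^0(T,L_\chi)$ is constant. By Grauert's semicontinuity theorem the set where $h^0(M,A^*L_\chi)>N$ is analytic, and by hypothesis it is not all of $\mathcal T$. Thus $\rho_{L_\chi}$ is bijective for $\chi$ in a dense set.

First, $a^*$ is injective on $F_t^1(\Co^n)$. Indeed, $a^*g=0$ implies $a^*g_\chi=0$. So $g_\chi=0$ on the dense subset $S\setminus Z$ of $S$, and $g=0$ by (\ref{zak}).

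Now let $f\in F_{<t}(X)$ and $\chi_0\notin Z$. Take a basis $\theta_i(\chi,\cdot)$ of $H^0(T,L_\chi)$, holomorphic in $\chi$ near $\chi_0$. Since $\rho_{L_{\chi_0}}$ is injective, there are $x_1,\dots,x_N\in X$ with $\det\theta_i(\chi_0,a(x_j))\neq0$. The equations
$$\sum_ic_i(\chi)\,\theta_i(\chi,a(x_j))=f_\chi(x_j)\qquad(j=1,\dots,N)$$
define holomorphic functions $c_i$ near $\chi_0$. The section $\theta_\chi=\sum c_i(\chi)\theta_i(\chi,\cdot)$ satisfies $a^*\theta_\chi=f_\chi$ wherever $\rho_{L_\chi}$ is bijective, hence for all $\chi$ near $\chi_0$. By injectivity these local solutions agree. They define a holomorphic function $\theta_\chi(z)$ on $(\mathcal T\setminus Z)\times\Co^n$.

Since $Z$ has codimension at least $2$, this function extends holomorphically to $\mathcal T\times\Co^n$. The identities $a^*\theta_\chi=f_\chi$ and $W_\lambda\theta_\chi=\chi(\lambda)\theta_\chi$ persist. Put
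$$Ef=\int_S\theta_\chi\,d\chi .$$
Then $a^*Ef=f$. The numbers $W_\lambda Ef(z)=\int_S\chi(\lambda)\theta_\chi(z)\,d\chi$ are Fourier coefficients of a smooth function on $S$. They decay faster than any power of $|\lambda|$, uniformly for $z\in Q$. Hence $|Ef|e^{-t|z|^2/2}$ is rapidly decreasing, and $Ef$ and $z_jEf$ belong to $F_t^1(\Co^n)$.

All the identities required of $E$ now follow from the injectivity of $a^*$ on this space. For the same reason $E:F_s^\infty(X)\to F_t^1(\Co^n)$ has closed graph, so it is bounded. Thus $t$ is admissible and $t\leq C$.

(c) Replacing $\Lambda$ by $m\Lambda$ changes neither $X$ nor $a$. By Theorem \ref{te1} it does not change $C$. The class $km^{-2}\eta$ is integral on $\Co^n/m\Lambda$, and the numbers $k/m^2$ are dense in $(0,\infty)$. It remains to apply (a) and (b).\qed

\noindent{\bf 3.3. Proof of Theorem \ref{te3} for curves.} Let $M$ have genus $n$ and let $T$ be its Jacobian. If $n=1$, then $A$ is an isomorphism and $C=\infty$. Let $n\geq2$. We use the following classical facts [BL, Chapter 11]. Under (\ref{norm}), $\eta$ is the principal polarization of $T$. It is the class of the irreducible divisor $\Theta=A(M)+\dots+A(M)$, with $n-1$ summands. The map $\xi\mapsto\mathcal O(\Theta-\xi)$ identifies $T$ with $\Pic^1(T)$, and $A^*$ identifies $\Pic^1(T)$ with the variety of line bundles of degree $n$ on $M$.

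For $L=\mathcal O(\Theta-\xi)$ we have $h^0(T,L)=1$. So $\rho_L$ fails to be injective exactly when
$$\xi\in\bigcap_{x\in M}\big(\Theta-A(x)\big).$$
This set lies in two distinct irreducible divisors, so its codimension is at least $2$. A general line bundle of degree $n$ on $M$ has $h^0=1$, so $\rho_L$ is bijective for general $L$. Theorem \ref{te2}(b) gives $C\geq1$.

The displayed set is not empty, since it contains every sum of $n-2$ points of $A(M)$. Theorem \ref{te2}(a) gives $C\leq1$. A point of this set also yields the function $\theta$ of Example 2.\qed

\noindent{\bf Proof of Theorem \ref{te3} for projective manifolds.} As in [La] and [Br2], we restrict functions to curve sections. Fix $x_0\in M$ and $0<t<1$. Let $\Gamma$ be a general linear curve section of $M$ through $x_0$, or $M$ itself if $d=1$. By the Bertini and Lefschetz theorems, $\Gamma$ is smooth and connected and $\pi_1(\Gamma)\to\pi_1(M)$ is onto. The union of these curves is dense in $M$.

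By (\ref{norm}) the forms $\omega_j|_\Gamma$ are orthonormal for the product $\frac i{2\pi}\int_\Gamma\alpha\wedge\bar\beta$. Complete them to an orthonormal basis of holomorphic forms on $\Gamma$. This presents the Jacobian of $\Gamma$ as $\Co^\nu/\Lambda'$, and the coordinate projection $\operatorname{pr}:\Co^\nu\to\Co^n$ maps $\Lambda'$ onto $\Lambda$. Let $a':X'\to\Co^\nu$ be the lifted Abel--Jacobi map of $\Gamma$. The inclusion of $\Gamma$ lifts to a map $\iota$ of $X'$ onto the preimage of $\Gamma$ in $X$. After a translation of $a'$ we have $a\circ\iota=\operatorname{pr}\circ\,a'$.

If $g\in F_t^\infty(\Co^n)$ vanishes on a coset of $\Lambda$, then $g\circ\operatorname{pr}\in F_t^\infty(\Co^\nu)$ vanishes on a coset of $\Lambda'$, and $g=0$ by Lemma \ref{lattice}. Thus a function $g\in F_t^\infty(\Co^n)$ is determined by the values of $a^*g$ over $x_0$. In particular $a^*$ is injective.

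Let $f\in F_t^\infty(X)$. The weight $t|\operatorname{pr}z|^2$ on $\Co^\nu$ has Levi form between $0$ and $t$. By the case of curves and Theorem \ref{te1}, $f\circ\iota=g'\circ a'$ with $|g'|\leq ce^{t|\operatorname{pr}z|^2/2}$. By Liouville's theorem $g'=g_\Gamma\circ\operatorname{pr}$ with $g_\Gamma\in F_t^\infty(\Co^n)$. So $f=a^*g_\Gamma$ over $\Gamma$.

All our curves contain $x_0$, so $g_\Gamma$ does not depend on $\Gamma$. Hence $f=a^*g_\Gamma$ on a dense subset of $X$, and therefore everywhere. Theorem \ref{te1}(b) gives $C\geq t$ for every $t<1$.\qed

\noindent{\bf 3.4. Proof of Theorem \ref{te4}.} Regard $r$ as a function on $X$, and fix $x_0\in X$. We have $|r(x)-r(y)|\leq c(1+|a(x)-a(y)|)$.

The group $H^\perp$ is discrete, because $H$ contains a complex basis. For $0\neq\ell\in H^\perp$ choose $\lambda\in\{\pm e_i\}$ with $\operatorname{Re}\ell(\lambda)\geq c|\ell|$. The points $(k\lambda)x_0$ go to infinity in $M_G$ as $k\to\infty$, and $r\leq c'k$ at these points. Hence $\sigma_G>0$.

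Let $|f|\leq ce^{\sigma r}$ and fix $0<t<C$. By Theorem \ref{te1}, $f=a^*g$ with $g\in F_{<t}(\Co^n)$, and $g$ is $H$-periodic. For $\lambda\in\Lambda$ the same theorem gives
$$\|g(\cdot+\lambda)\|_t\leq c\|f(\lambda\,\cdot)\|_t\leq c'e^{\sigma r(\lambda x_0)}.$$
Therefore
\begin{equation}\label{last}
|g(a(x)+z)|\leq c(R)e^{\sigma r(x)}\qquad(x\in X,\ |z|\leq R).
\end{equation}

Let $H_{\mathbb R}$ be the real span of $H$, and let $e^{i\xi}$ be a character of the compact torus $H_{\mathbb R}/H$. Consider the Fourier coefficient
$$g_\xi(z)=\int_{H_{\mathbb R}/H}g(z+y)e^{-i\xi(y)}dy .$$
It is entire, and $dg_\xi=ig_\xi\,\xi$ on vectors of $H_{\mathbb R}$. These vectors span $\Co^n$ over $\Co$. So if $g_\xi\not\equiv0$, then $dg_\xi/g_\xi$ is a constant form $\ell$, and $g_\xi=ce^\ell$ with $\ell\in H^\perp$. By (\ref{last}), $\operatorname{Re}\ell(a(x))\leq\sigma r(x)+c$. Since $\sigma<\sigma_G$, this forces $\ell=0$ and $\xi=0$. Hence $g$ and $f$ are constant.\qed

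\end{document}
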